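\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\uhp}{\mathbb H}
\newcommand{\kb}{\mathsf k}
\newcommand{\Hb}{\mathsf H}
\newcommand{\kab}{\mathsf k^{\mathrm{ab}}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\pre}{\widetilde\Theta}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
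\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Denominators and principal parts in weight one]{Denominators and principal parts of harmonic weak Maa\ss{} forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic weak Maa\ss{} forms whose shadow is the theta function of an arbitrary even positive definite binary lattice. We show that such a form can be chosen with a pole of order at most $1/12$ and with coefficients $-\frac2r\log|\alpha|$, where $\alpha$ is an integer of a ring class field whose divisor is $r$ times a special cycle. The bound $1/12$ is sharp. We determine the least possible $r$ up to a divisor of $24$, and exactly for odd fundamental discriminants. For a prime discriminant it is the exponent of the class group of the Hilbert class field. This proves a sharp form of the conjecture of Duke and Li on these denominators.
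\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Duke and Li \cite{DL} and Ehlen \cite{Eh} discovered that binary theta functions are shadows of harmonic weak Maa\ss{} forms whose coefficients are logarithms of algebraic numbers. For odd fundamental discriminants, Ehlen identified the prime factorizations of these numbers with special cycles. His theorem involves a common denominator $r$, which the proof controls only through auxiliary data such as the torsion of a modular Jacobian. The bound for $r$ conjectured by Duke and Li does not follow from it. In this article we remove the hypothesis on the discriminant, and we bound the denominator and the order of the pole simultaneously.

\subsection{Setup and notation}
Let $P$ be an even positive definite lattice of rank two with quadratic form $Q=[A,B,C]$ and discriminant $D=B^2-4AC$. We assume neither that $Q$ is primitive nor that $D$ is fundamental. Let $\calO$ be the order of discriminant $D$ in $\kb=\Q(\sqrt D)\subset\C$. We identify $P$ with the $\calO$-module
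\[
\fa=\Z A+\Z\tfrac{B+\sqrt D}{2},\qquad Q(x)=x\bar x/A,
\]
so that the dual lattice is $P'=\fa/\sqrt D$. Let $\Hb$ be the ring class field of $\calO$. For a number field $K$, we write $w_K$ for the number of roots of unity, $h_K$ for the class number and $e_K$ for the exponent of the class group. Since $\Gal(\Hb/\Q)$ is generalized dihedral, $w_\Hb$ divides $24$.

For vector valued forms we follow \cite{Eh}. Thus $M^!_{k,L}\subset\mathcal H_{k,L}$ are the weakly holomorphic and the harmonic weak Maa\ss{} forms of weight $k$ for the Weil representation of an even lattice $L$, and $L^-$ is $L$ with the negated form. We put $q=e(\tau)=e^{2\pi i\tau}$ and $v=\Im\tau$.

For a finite idele $h$ of $\kb$, let $\sigma(h)\in\Gal(\kab/\kb)$ be its Artin symbol, normalized by $j(\Lambda)^{\sigma(h)}=j(h^{-1}\Lambda)$ for lattices $\Lambda\subset\kb$. The theta function
\[
\Theta_P(\tau,h)=\sum_{\beta\in P'/P}\ \sum_{x\in\kb\cap(\bar h/h)(\beta+\hat P)}q^{Q(x)}\phi_\beta
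\]
has weight one and depends only on the class of $h$ in $\Pic(\calO)\cong\Gal(\Hb/\kb)$.

\subsection{Harmonic weak Maa\ss{} forms and special cycles}
An \emph{index} is a pair $(m,\beta)\neq(0,0)$ with $\beta\in P'/P$ and $m+Q(\beta)\in\Z$. In Section~\ref{sec:cycles} we attach to each index an effective $\Q$-divisor $Z(m,\beta)$ on $\operatorname{Spec}\calO_\Hb$, which is zero for $m<0$. It counts homomorphisms between the reductions of $\C/\calO$ and $\C/\fa$ that do not lift to characteristic zero. For odd fundamental $D$ these are $w_\kb$ times the special cycles of \cite{KRY,Eh}.

\begin{definition}\label{def:adm}
A pair $(r,m_0)\in\Z_{>0}\times\R_{\ge0}$ is \emph{admissible} for $P$ if there are nonzero $\alpha(m,\beta)\in\calO_\Hb$ and forms $\pre_P(\tau,h)\in\mathcal H_{1,P^-}$, with holomorphic parts $\sum c^+(h,m,\beta)q^m\phi_\beta$, such that for all $h$ and all indices:
\begin{enumerate}
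\item $\xi_1\pre_P(\tau,h)=\Theta_P(\tau,h)$;
\item $c^+(h,m,\beta)=-\frac2r\log|\alpha(m,\beta)^{\sigma(h)}|$;
\item $\dv\alpha(m,\beta)=rZ(m,\beta)$, so that $\alpha(m,\beta)$ is a unit for $m<0$;
\item $\alpha(m,\beta)=1$ for $m<-m_0$.
\end{enumerate}
\end{definition}

By (ii) and (iii), the average of the forms $\pre_P(\tau,h)$ over $h$ has no principal part. Ehlen's main result \cite[Theorem 4.21]{Eh} gives an admissible pair when $D$ is odd and fundamental.

Let $r_0$ be the least positive integer such that all divisors $r_0Z(m,\beta)$ are principal. It divides $\frac12w_\kb e_\Hb$, and (iii) forces $r_0\mid r$. Our main result says that there is almost no other obstruction.

\begin{theorem}\label{thm:main}
For every even positive definite binary lattice $P$, the pair
\[
\bigl(\lcm(r_0,w_\Hb),\ \tfrac1{12}\bigr)
\]
is admissible. In particular, one can always take $r=24e_\Hb$, and the least possible $r$ is $r_0$ times a divisor of $24$. The constant $1/12$ cannot be lowered.
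\end{theorem}

For the lattices treated in \cite{Eh} we find all possible denominators.

\begin{theorem}\label{thm:fund}
Let $D$ be odd and fundamental. Put $\delta=3$ if $3\mid D$, $D\ne-3$ and $Q$ represents $1$ modulo $3$. Put $\delta=1$ otherwise. If $(r,m_0)$ is admissible, then $\lcm(r_0,\delta)$ divides $r$. Conversely, $(\lcm(r_0,\delta),\frac1{12})$ is admissible.
\end{theorem}

Now let $D=-l$ for a prime $l>3$. Duke and Li conjectured a formula for the prime factorization, together with the divisibility $r\mid 24h_\kb h_\Hb$; see \cite{DL} and \cite[Conjecture 5.4]{Eh}. Ehlen proved the formula. The next theorem gives the divisibility with the best possible constant. It also retains the bound $(l+1)/24$ of \cite{DL} for the order of the pole of the scalar valued forms.

\begin{theorem}\label{thm:prime}
Let $D=-l$ with $l>3$ prime, and let $P=\calO$. Then
\[
\Bigl(e_\Hb,\ \frac{l+1}{24l}\Bigr)
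\]
is admissible. Every admissible pair $(r,m_0)$ has $e_\Hb\mid r$. If $l\equiv23\bmod24$, it also has $m_0\ge\frac{l+1}{24l}$.
\end{theorem}

For even or non-fundamental $D$, we do not determine which divisor of $24$ occurs in Theorem~\ref{thm:main}.

The proofs have two main parts. In Section~\ref{sec:cm} we write the regularized inner product of $\Theta_P$ with an integral form as a CM value of a Borcherds product on a product of two modular curves. The value does not depend on the Borcherds product chosen. We can therefore use one product to control the denominator and, for each prime $p$, another one of level prime to $p$ to compute the valuations above $p$.

By duality, the pole can be bounded without enlarging $r$ if the first coefficients of a form of weight one detect its integrality. In Section~\ref{sec:modp} we prove two such Sturm bounds, valid at all primes. The first uses Frobenius descent for Jacobi forms. The second uses twisted Borcherds products and torsion points of modular Jacobians.

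We comment on the relation to other work. The seesaw argument with weak Jacobi forms is due to Viazovska \cite{Vi} and Ehlen \cite{Eh}. For prime discriminants, Viazovska expresses the inner product as $\log|\alpha|$ with $\alpha\in\Hb$ and factors $\alpha$ away from $l$. Bruinier, Ehlen and Yang \cite[Appendix]{BEY} extend (i) and (ii) to general binary lattices, with an unspecified $r$. Li and Schwagenscheidt \cite{LS} bound the denominators when the shadow is a unary theta function or comes from a real quadratic field. They also recover the form from inner products by Serre duality. Our treatment of improper intersections is modelled on the adjunction formula of \cite{BHY}, and a general integral theory of Borcherds products is in \cite{HM}. The twisted products of Section~\ref{sec:primesturm} are a variant of those of Bruinier and Ono \cite{BO}.

\section{Preliminaries}

We write $\mu_\infty$ for the group of roots of unity, and we view $\overline\Hb=\Hb^\times\mu_\infty/\mu_\infty$ as a subgroup of the uniquely divisible group $\overline\Q^\times/\mu_\infty$. By Kronecker's theorem, an element of the latter is determined by its valuations and its archimedean absolute values.

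\subsection{Regularized inner products}\label{sec:dual}
We write $c_f(m,\beta)$ for the coefficients of $f\in M^!_{1,P}$. They are even in $\beta$. With Borcherds' regularization, put
\[
\Phi_P(h,f)=\int^{\mathrm{reg}}_{\SL_2(\Z)\backslash\uhp}\langle f(\tau),\overline{\Theta_P(\tau,h)}\rangle\,v\,d\mu(\tau).
\]
We use three standard facts. First, $\Theta_P(\tau,h)$ has a preimage $\pre$ under $\xi_1$ \cite[Theorem 3.7]{BF}, and every preimage satisfies
\begin{equation}\label{eq:pairing}
\Phi_P(h,f)=\CT\langle f,\pre^+\rangle\qquad(f\in M^!_{1,P}),
\end{equation}
by \cite[Theorem 3.5]{Eh}. Second, $M^!_{k,L}$ is spanned by the group $M^!_{k,L}(\Z)$ of forms with integral coefficients \cite{Mc}. Third, a formal Laurent series $g=\sum b(m,\beta)q^m\phi_\beta$, even in $\beta$ and supported on $m+Q(\beta)\in\Z$, lies in $M^!_{1,P^-}$ if $\CT\langle f,g\rangle=0$ for all $f\in M^!_{1,P}$. This is \cite[Theorem 3.1]{Bo2} after multiplication by a power of $\Delta$.

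\subsection{Special homomorphisms}\label{sec:cycles}
Let $E_1=\C/\calO$ and $E_2=\C/\fa$. Then $\Hom(E_1,E_2)=\fa$, with degree form $Q$. The curve $E_1$ has a model over $\Hb$, and $E_2$ is its quotient by a finite $\calO$-submodule. This gives models for which all homomorphisms are defined over $\Hb$.

Let $\fP\mid p$ be a prime of $\Hb$. Let $W\supset\calO_{\Hb,\fP}$ be a complete discrete valuation ring with residue field $\overline\F_p$ over which both curves have good reduction, and extend $\ord_\fP$ to $W$. Let $L_\fP\supset\fa$ be the group of homomorphisms between the reductions. Write $\varphi\in L_\fP$ as $\varphi^++\varphi^-$, with $\varphi^+\in\kb$ and $\varphi^-$ orthogonal to $\kb$ for the degree form. Then $\varphi^+\in P'$. For $\varphi\notin\fa$, let $\len(\varphi)$ be the largest value of $\ord_\fP(\varpi)$ such that $\varphi$ lifts to $W/\varpi W$. We define
\begin{equation}\label{eq:Z}
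Z(m,\beta)=\sum_\fP Z(m,\beta)_\fP\,\fP,\qquad
Z(m,\beta)_\fP=\sum_{\substack{0\ne\varphi\in L_\fP/\fa\\ \varphi^+\equiv\beta,\ \deg\varphi^-=m}}\len(\varphi).
\end{equation}
This is even in $\beta$ and has finite support. Indeed, a term with $m>0$ forces the quaternion algebra $(D,-mA)$ to ramify at $p$, and a term with $m=0$ forces $p\mid D$.

Inertia acts on the Tate modules through roots of unity of $\kb$ \cite[Theorem 6]{ST}. After a common quadratic twist we may therefore take the ramification index of $W$ to divide $w_\kb/2$. Hence $\frac12w_\kb Z(m,\beta)$ is integral, and $r_0\mid\frac12w_\kb e_\Hb$.

For odd fundamental $D$, Gross's theorem \cite{Gr} shows that $\len(\varphi)$ is the number $\nu_p(m)$ of \cite{Eh}. Thus \eqref{eq:Z} is $w_\kb\mathcal Z(m,\fa,\beta)$ in the notation used there, up to the convention for the side on which $\fa$ acts.

\subsection{Borcherds products in signature $(2,2)$}
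Let $\iota$ denote complex conjugation. Equip $V=\End_\Q(\kb)=\kb\oplus\kb\iota$ with the form $Q_V(y+x\iota)=Q(x)-Q(y)$, and put
\[
L=\Hom_\Z(\calO,\fa)=\{y+x\iota:\ x\in P',\ x+y\in\fa\}.
\]
Oriented bases of $\calO$ and $\fa$ identify $(L,Q_V)$ with $(M_2(\Z),-\det)$, and $(E_1,E_2)$ with a point $z_0\in\uhp^2$. At $z\in\uhp^2$ we regard $\lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in V$ as the $\R$-linear map with $z_1\mapsto az_2+b$ and $1\mapsto cz_2+d$. Its antilinear part has norm $|\lambda(z)|^2/(4\Im z_1\Im z_2)$, where
\[
\lambda(z)=(cz_2+d)z_1-az_2-b .
\]

Let $M\geq1$ and $F\in M^!_{0,ML}(\Z)$. For $\lambda\in V$, let $F_\lambda$ be the component of $F$ at $\lambda+ML$, taken to be $0$ if $\lambda\notin M^{-1}L$. Let $c(\lambda)$ be the coefficient of $q^{Q_V(\lambda)}$ in $F_\lambda$. The function $\lambda\mapsto F_\lambda$ also defines a form for every multiple of $M$. We let $\mathcal F$ be the group of all such functions, as $M$ varies. Let $\Phi(z,F)$ be the regularized theta lift. It is defined at every $z\in\uhp^2$, although it is not continuous. In our coordinates, \cite[Theorem 13.3]{Bo1} reads as follows.

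\begin{theorem}\label{thm:borcherds}
Suppose that $c(0)=2\kappa$ is even. There is a meromorphic modular form $\Psi(z,F)$ of weight $(\kappa,\kappa)$ for $\Gamma(M^2)^2$, with a unitary character and with divisor $\frac12\sum_{\lambda\ne0}c(\lambda)\{\lambda(z)=0\}$. Outside the curves in this sum,
\begin{equation}\label{eq:norm}
\Phi(z,F)=-4\log|\Psi(z,F)|-c(0)\bigl(\log(4\pi\Im z_1\Im z_2)+\Gamma'(1)\bigr).
\end{equation}
For $\Im z_1\Im z_2$ large,
\begin{equation}\label{eq:product}
\Psi(z,F)=C_F\,e(\rho_1z_1+\rho_2z_2)\prod_\lambda\bigl(1-e(\lambda(z)/M)\bigr)^{c(\lambda)},
\end{equation}
where $\lambda=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in M^{-1}L$, with $b$ taken modulo $M$, and $d>0$ or $d=0>a$. The constant is
\[
C_F=M^{-\kappa}\prod_{0\ne b\in M^{-1}\Z/M\Z}|1-e(b/M)|^{c\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)/2}.
\]
\end{theorem}

The form $\Psi(z,F)$ is determined by \eqref{eq:norm} and the positivity of $C_F$. So it is independent of $M$ and multiplicative in $F$.

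\begin{lemma}\label{lem:cong}
The $\rho_i$ are rational, and the character of $\Psi(z,F)$ is trivial on a congruence subgroup. A change of the oriented bases changes the modular form $\Psi(z,F)$ only by a root of unity.
\end{lemma}

\begin{proof}
As $\Im z_1\to\infty$ we have $\Psi\sim e(\rho_1z_1)\psi(z_2)$, where $\psi$ collects $C_F$, $e(\rho_2z_2)$ and the factors with $d=0$. The exponents of these factors form an even function of $(a,b)$ modulo $M$. Hence, up to a constant and a power of $e(z_2)$, the function $\psi$ is $\eta^{c(0)}$ times a product of integral powers of Siegel functions and of the three Weber functions. The extra power of $e(z_2)$ is trivial because $|\psi|$ transforms with weight $\kappa$.

These classical functions are modular for congruence subgroups, and $\SL_2(\Z)$ permutes them up to roots of unity \cite[Chapter 2]{KL}. Their leading coefficients lie in $\mu_\infty\R^\times$. So $\rho_2\in\Q$, the character is a congruence character on the second factor, and the leading coefficient of $\Psi|(1,\gamma)$ lies in $\mu_\infty\R^\times$ for all $\gamma\in\SL_2(\Z)$. By \eqref{eq:norm}, $\Psi|(1,\gamma)$ is then a root of unity times the product formed in the new basis.

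Interchanging the roles of $z_1$ and $z_2$ in \eqref{eq:product} affects only the finitely many nontrivial factors with $ad>0$. It changes the constant by a root of unity. The same argument thus applies to the first variable.
\end{proof}

\section{CM values of regularized theta lifts}\label{sec:cm}

\subsection{Values on the divisor}
For $z\in\uhp^2$ let $V_z=\{\lambda\in V:\lambda(z)=0\}$. Suppose that $\sum_{\lambda\in V_z}c(\lambda)=0$, which implies that $c(0)$ is even. Let $\Psi^*(z,F)\in\C^\times/\mu_\infty$ be the value at $z'=z$ of
\begin{equation}\label{eq:star}
\Psi(z',F)\prod_{\lambda\in(V_z\setminus0)/\pm1}\bigl(2\pi i\,\lambda(z')\bigr)^{-c(\lambda)} .
\end{equation}
This expression has total weight zero. By Lemma~\ref{lem:cong}, its value is independent of the bases.

\begin{lemma}\label{lem:star}
We have $\Phi(z,F)=-4\log|\Psi^*(z,F)|$.
\end{lemma}

\begin{proof}
Put $t_\lambda=\pi|\lambda(z')|^2/(\Im z_1'\Im z_2')$. By the proof of \cite[Theorem 6.2]{Bo1}, the function
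\[
\Phi(z',F)-\sum_{0\ne\lambda\in V_z}c(\lambda)\CT_{s=0}\int_1^\infty e^{-t_\lambda v}v^{-1-s}\,dv
\]
is continuous at $z$. Each constant term is $0$ for $t_\lambda=0$, and is $-\log t_\lambda+\Gamma'(1)+o(1)$ as $t_\lambda\to0^+$. Now insert \eqref{eq:norm} and use $c(0)=-\sum_{0\neq\lambda\in V_z}c(\lambda)$.
\end{proof}

\subsection{A seesaw identity}
We have $V_{z_0}=\kb$. The \emph{contraction} of $F\in\mathcal F$ is
\[
F^\flat_x=\sum_{y\in\kb}F_{y+x\iota}\,q^{Q(y)}\qquad(x\in\kb).
\]
We say that $F$ \emph{lifts} $f\in M^!_{1,P}$ if $F_x^\flat=f_x$ for $x\in P'$ and $F_x^\flat=0$ otherwise. In this case $\sum_{y\in\kb}c(y)=c_f(0,0)$. Moreover $\Phi(z_0,F)=\Phi_P(1,f)$, because the two integrands agree.

For $M$ prime to $D$, let $L_M=\{y+x\iota\in L:y\in MP'\}\supset ML$. Its dual is $L+M^{-1}\fa$, and $y+x\iota\mapsto y$ identifies its discriminant group with $M^{-1}P'/MP'$. A form $F$ for $L_M$ lifts the form with components
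\begin{equation}\label{eq:contr}
f_\beta=\sum_{y\in-\beta+M^{-1}\fa}F_{y+MP'}\,q^{Q(y)} .
\end{equation}

\begin{lemma}\label{lem:lift}
Every $f\in M^!_{1,P}(\Z)$ has a lift in $\mathcal F$. For every large $M$ prime to $D$, some positive multiple of $f$ has a lift in $M^!_{0,L_M}(\Z)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the odd Jacobi theta function. The quotient
\[
\frac{\vartheta(\tau,z)\,\vartheta(\tau,6z)}{\vartheta(\tau,2z)\,\vartheta(\tau,3z)}
\]
is a weak Jacobi form of weight $0$ and index $12$, of the kind used in \cite{Gri}. It has integral coefficients and equals $1$ at $z=0$. Let $0\neq y\in\fa$ with $12\mid Q(y)$. The theta decomposition of a power of this quotient is an integral form $g_y$ of weight $-1/2$ for $(\Z y,-Q)$ whose contraction is $1$. If $y_1,y_2$ are two orthogonal such vectors, then $f\otimes g_{y_1}\otimes g_{y_2}$ lifts $f$.

The map \eqref{eq:contr} is given by a matrix of theta functions. Fix representatives $\beta'$ of $P'/P$. Take the columns belonging to the classes $-\beta'+MP'$, and divide them by $q^{Q(\beta')}$. As $M\to\infty$, the resulting square matrix tends to the identity, uniformly for $v\ge\sqrt3/2$. So for large $M$ the matrix has full rank on the fundamental domain, hence on $\uhp$. It defines an equivariant surjection of vector bundles on an affine modular curve $Y(n)$. Taking invariant sections shows that $M^!_{0,L_M}\to M^!_{1,P}$ is onto. The map respects the rational structures, which gives the second claim.
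\end{proof}

\begin{lemma}\label{lem:indep}
If $F\in\mathcal F$ and $F^\flat=0$, then $\Psi^*(z_0,F)$ is a root of unity.
\end{lemma}

\begin{proof}
We may view $F$ as a form for a lattice $P_1\iota\oplus\Z y_1\oplus\Z y_2$, with $y_1,y_2$ as in the last proof. Let $F'$ be its partial contraction along $\Q y_1$. Then $F-F'\otimes g_{y_1}$ has contraction zero along $\Q y_1$, and $F'\otimes g_{y_1}$ has contraction zero along $\Q y_2$. So we may assume that the contraction of $F$ along a line $\Q y\subset\kb$ vanishes. Then $\Phi(z,F)=0$ on the curve $X=\{y(z)=0\}$, and
\begin{equation}\label{eq:line}
\sum_{t\in\Q}c(\lambda+ty)=0\qquad\text{for all }\lambda\in V.
\end{equation}

By Lemma~\ref{lem:star}, the restriction to $X$ of $\Psi(z,F)\prod_{t>0}(2\pi i\,t\,y(z))^{-c(ty)}$ has absolute value one wherever $V_z=\Q y$. It is therefore a constant $\zeta$ with $|\zeta|=1$. On $X$ the function $\lambda(z)$ depends only on $\lambda+\Q y$. So the remaining factors of \eqref{eq:star} at $z_0$ cancel by \eqref{eq:line}, and $\Psi^*(z_0,F)=\zeta$.

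Choose the bases so that $y$ is upper triangular, and let $z\to(i\infty,i\infty)$ along $X$ in \eqref{eq:product}. A factor that vanishes on $X$ contributes a rational number after division by $2\pi i\,y(z)$. Every other factor has a leading coefficient in $\mu_\infty\R^\times$. Hence $\zeta\in\mu_\infty\R^\times$, and so $\zeta\in\mu_\infty$.
\end{proof}

\subsection{Algebraicity and prime factorization}
Let $f\in M^!_{1,P}(\Z)$ with $c_f(0,0)=0$. We put $\Psi(f)=\Psi^*(z_0,F)$ for any lift $F\in\mathcal F$. By the last two lemmas this is well defined and multiplicative in $f$.

\begin{theorem}\label{thm:cm}
We have $\Psi(f)\in(\kab)^\times/\mu_\infty$, and:
\begin{enumerate}
\item $\Phi_P(h,f)=-4\log|\Psi(f)^{\sigma(h)}|$ for all $h$;
\item $\ord_\fP\Psi(f)=\frac12\sum_{m,\beta}c_f(-m,\beta)Z(m,\beta)_\fP$ at every place above a prime $\fP$ of $\Hb$;
\item $\Psi(f)^{w_\Hb}\in\overline\Hb$.
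\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge3$, let $\calY_n$ be the moduli scheme over $\Z[1/n]$ of pairs of elliptic curves with full level $n$ structures having the same Weil pairing. Let $\omega_1,\omega_2$ be the Hodge bundles, and let $x$ be the point given by $z_0$. By Lemma~\ref{lem:cong} and \eqref{eq:product}, for suitable $n$ the form $\Psi(z,F)$ is a rational section of $(\omega_1\otimes\omega_2)^\kappa$ on the component of $x$, defined over $\Q^{\mathrm{ab}}$.

\emph{An algebraic description.} Choose local generators $\nu_i$ of $\omega_i$, and write $\Psi=\psi\cdot(\nu_1\nu_2)^\kappa$. A quasi-isogeny $\lambda:E_1\to E_2$ and its dual satisfy $\lambda^*\nu_2=u\nu_1$ and $\hat\lambda^*\nu_1=\hat u\nu_2$ for some scalars $u,\hat u$. By the Kodaira--Spencer isomorphism, $d_\lambda=u\nu_1^2-\hat u\nu_2^2$ is a cotangent vector at $x$. Let $\operatorname{in}_x\psi$ be the initial form of $\psi$, a homogeneous rational function on the tangent space. We claim that
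\begin{equation}\label{eq:alg}
\Psi^*(z_0,F)=\operatorname{in}_x\psi\cdot\prod_{\lambda\in\kb^\times/\pm1}d_\lambda^{-c(\lambda)} .
\end{equation}
Rescaling one $\nu_i$ by $s$ multiplies $\psi$ by $s^{-\kappa}$ and each $d_\lambda$ by $s$. So the right side is independent of the $\nu_i$. For the canonical differentials of the Tate curves we have $\nu_i^2=2\pi i\,dz_i$, $u=cz_2+d$ and $\hat u=a-cz_1$. Then $d_\lambda$ is the differential of $2\pi i\lambda(z)$, which proves \eqref{eq:alg}.

The point $x$ is defined over $\kab$. So are the homomorphisms between the two curves at $x$, because $n\ge3$. Hence $\Psi(f)\in\kab$.

\emph{Proof of} (i). For (i) and (ii) we may replace $f$ and $F$ by positive multiples. So we can take $n=M^2$ with $M\geq 2$. The level structures assign to each element of $M^{-1}\Hom(H_1(E_1),H_1(E_2))$ a class in $M^{-1}L/ML$. Thus $F$ has a theta lift and a Borcherds product on every component of $\calY_n(\C)$. Passing to the component with Weil pairing $e(t/n)$ replaces $e(b/M)$ by $e(tb/M)$ in \eqref{eq:product} and in $C_F$. Therefore these products form a single section over $\Q$.

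By \eqref{eq:alg}, $\Psi(f)^{\sigma(h)}$ is the value of $\Psi^*$ at $x^{\sigma(h)}$. This point is the pair $(\C/h^{-1}\calO,\C/h^{-1}\fa)$, with level structures multiplied by $h^{-1}$ \cite[Theorem 5.4]{Sh}. There $F_\lambda$ is replaced by $F_{h\lambda h^{-1}}$. Conjugation by $h$ fixes $\kb$ and acts on $\kb\iota$ by $h/\bar h$. So the theta lift at this point is $\Phi_P(h,f)$, and Lemma~\ref{lem:star} gives (i).

\emph{Proof of} (ii). Take $F\in M^!_{0,L_M}(\Z)$ with $M$ prime to $pD$. The point $x$ extends to $W$. Write the completed local ring at its reduction as $W[[t_1,t_2]]$, where $t_i$ vanishes at $x$ and $dt_i=\nu_i^2$ there.

The locus where a nonzero $\varphi\in M^{-1}L_\fP$ deforms is finite and flat over $W[[t_1]]$, by \cite[Theorem 6.8.1]{KM}. It is thus defined by one equation $G_\varphi$ and has no vertical component. The expansion \eqref{eq:product} is $p$-integral with a unit as leading coefficient, and each geometric component of $\calY_n$ has irreducible reduction. So $\dv\Psi$ has no vertical component either. Comparing generic fibres, we get
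\[
\psi=(\text{unit})\cdot\prod_{\varphi\in(M^{-1}L_\fP\setminus0)/\pm1}G_\varphi^{c(\varphi)},
\]
where $c(\varphi)$ is the coefficient of $q^{-\deg\varphi}$ in the component of $F$ that $\varphi$ determines through the level structures.

Suppose that $\varphi=\lambda\in M^{-1}\fa$. Modulo $(t_1,t_2)^2$, the Hodge lines are spanned by $\nu_i+t_i\nu_i'$ with $\langle\nu_i,\nu_i'\rangle=1$. By Grothendieck--Messing theory, the obstruction to deforming $\lambda$ is
\[
\langle\lambda^*(\nu_2+t_2\nu_2'),\nu_1+t_1\nu_1'\rangle=ut_1-\hat ut_2 .
\]
So $\operatorname{in}_xG_\lambda$ is a unit times $d_\lambda$, and these factors cancel in \eqref{eq:alg}. For all other $\varphi$, the number $\ord_\fP G_\varphi(0)=\len(M\varphi)$ depends only on $\varphi+M^{-1}\fa$.

Finally, $c(\varphi)=0$ unless $\varphi\in L_\fP+M^{-1}\fa$, and then the relevant component of $F$ is the one at $\varphi^++MP'$. Therefore
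\[
\ord_\fP\Psi(f)=\frac12\sum_{0\ne\varphi\in L_\fP/\fa}\len(\varphi)\sum_{y\in M^{-1}\fa}c(\varphi+y).
\]
By \eqref{eq:contr}, the inner sum is $c_f(-\deg\varphi^-,\varphi^+)$.

\emph{Proof of} (iii). Let $y\in\kab$ represent $\Psi(f)$, and let $\chi$ be the cyclotomic character. For $\sigma\in\Gal(\kab/\Hb)$, the quotient $\zeta_\sigma=y^\sigma/y$ is a root of unity by (i) and (ii). The group is abelian, so $\zeta_\sigma^{\chi(\sigma')-1}=\zeta_{\sigma'}^\sigma/\zeta_{\sigma'}$ for all $\sigma'$. The numbers $\chi(\sigma')-1$ generate the ideal $w_\Hb\hat\Z$. Hence there is $\zeta\in\mu_\infty$ with $\zeta_\sigma^{w_\Hb}=\zeta^\sigma/\zeta$ for all $\sigma$. Then $y^{w_\Hb}/\zeta\in\Hb$.
\end{proof}

We extend $\Psi$ to rational forms by $\Q$-linearity, with values in $\overline\Hb\otimes\Q$. Properties (i) and (ii) continue to hold.

\section{Forms of weight one modulo $p$}\label{sec:modp}

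\subsection{Arbitrary lattices}

\begin{theorem}\label{thm:sturm}
Let $f\in M^!_{1,P}(\Z)$ and let $p$ be a prime. If $p\mid c_f(m,\beta)$ for all $\beta$ and all $m\le1/12$, then $p$ divides every coefficient of $f$.
\end{theorem}

For $p\nmid D$ this follows from Sturm's argument. For $p\mid D$ the Weil representation is not $p$-integral, so the hypothesis does not control the components of $f$ at the other cusps. We will lower the power of $p$ in $D$ by working with Jacobi forms.

Fix $n\ge3$ prime to $p$. Let $R$ be the localization of $\Z[\zeta_n]$ at a prime above $p$, with residue field $\F=R/pR$. Let $E$ be the universal elliptic curve over $Y(n)_R$. For an even positive definite binary lattice $(N,Q)$, the abelian scheme $E\otimes N$ carries a canonical relatively ample rigidified line bundle $\calL_N$. It is obtained from the Poincar\'e bundle by means of a bilinear form with diagonal $Q$. It is compatible with inclusions of lattices, and an isogeny of elliptic curves of degree $d$ pulls it back to $\calL_{N(d)}$, where $N(d)=(N,dQ)$.

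A \emph{Jacobi form} of weight $\kappa+1$ and index $N$ is a section of $\omega^{\kappa+1}\otimes\calL_N$; compare \cite{Kr}. At each cusp it has an expansion
\[
\sum_{\mu\in N'/N}g_\mu\theta_\mu,\qquad \theta_\mu=\sum_{s\in\mu+N}q^{Q(s)}\zeta^s,\qquad g_\mu=\sum_{m+Q(\mu)\in\frac1n\Z}g(m,\mu)q^m .
\]
The direct image of $\calL_N$ is a vector bundle on the affine scheme $Y(n)_R$, and it commutes with base change. So the $q$-expansion principle holds, and forms over $\F$ lift to $R$.

We call a Jacobi form over $\F$ \emph{exceptional} if it is nonzero and $g(m,\mu)=0$ for all $m\le\kappa/12$ at all cusps. We will show that there are no exceptional forms.

Over $\F$, let $G$ be the kernel of the Verschiebung $E^{(p)}\to E$. It is the quotient of $E[p]$ by the kernel of Frobenius, and also the Cartier dual of that kernel. The Hodge--Tate map identifies $G$ with the subgroup $\{x^p=\mathrm{Ha}\cdot x\}$ of the additive group $\omega$, where $\mathrm{Ha}$ is the Hasse invariant. On the Tate curve, it identifies $q^\Z/q^{p\Z}$ with $\F_p$.

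\begin{lemma}\label{lem:descent}
Let a finite flat commutative group scheme act on a vector bundle $\mathcal W$ over $Y(n)_\F$. Let $\phi\ne0$ be a section whose orbit map factors through a quotient $G^d$. Write
\[
x\cdot\phi=\sum_{0\le a_1,\dots,a_d<p}\phi_a\,x^a,\qquad\phi_a\in H^0(\mathcal W\otimes\omega^{-|a|}).
\]
If $|a|=\sum a_i$ is maximal subject to $\phi_a\ne0$, then $\phi_a$ is invariant. At each cusp it is an $\F_p$-linear combination of the translates $x\cdot\phi$ with $x\in\F_p^d$.
\end{lemma}

\begin{proof}
Compare the coefficients of $y^a$ in $\sum_b\phi_b(x+y)^b=\sum_b(x\cdot\phi_b)y^b$. The last claim is Lagrange interpolation.
\end{proof}

\begin{lemma}\label{lem:step}
Let $N=N_0(p)$ for an even lattice $(N_0,Q_0)$. Let $\calC\subset N/pN$ be the group of periods of the function $Q_0\bmod p$, and let $N_1$ be the even lattice $N+p^{-1}\calC$. Suppose that there is an exceptional form $\phi$ of index $N$. Then either there is one of index $N_0$, or $\calC\ne0$ and there is one of index $N_1$.
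\end{lemma}

\begin{proof}
Suppose first that $\calC\ne0$ and that only exponents $s\in N_1'$ occur in the expansion of $\phi$ at $\infty$. The kernel $E[p]\otimes\calC$ of $E\otimes N\to E\otimes N_1$ acts on $\calL_N$. On the Tate curve, $\phi$ is invariant under $\mu_p\otimes\calC$. So it is invariant under the Frobenius kernel of $E[p]\otimes\calC$, and its orbit map factors through $G\otimes\calC$. Lemma~\ref{lem:descent} gives a nonzero form of index $N_1$ and weight at most $\kappa+1$. Translations only permute the $g_\mu$, so this form is exceptional.

Otherwise choose $g(m,s)\ne0$ at $\infty$, with $s\notin N_1'$ if $\calC\ne0$. We claim that there is $c\in N/pN$ such that exactly one of $Q_0(c)$ and $(s,c)$ vanishes modulo $p$. If $\calC\neq0$, take $c\in\calC$ with $(s,c)\not\equiv0$. If $\calC=0$, then $Q_0\bmod p$ is nondegenerate. Its zero set is the origin or a pair of lines, so it differs from the kernel of $(s,\cdot)$.

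Let $\phi^{(p)}$ be the base change of $\phi$ by the absolute Frobenius of $Y(n)_\F$. It is a section of $\omega^{p(\kappa+1)}\otimes\calL_N$ on $E^{(p)}\otimes N$, and its expansions arise by replacing each $g_\mu$ by $g_\mu^p$ and $q$ by $q^p$ in $\theta_\mu$. Here $\calL_N$ is the pullback of $\calL_{N_0}$ under the Verschiebung, so $G\otimes N$ acts. At a cusp, $x\in N/pN$ acts by shifting the subscripts $\mu$ by $x/p$. Hence one coefficient of $x\cdot\phi^{(p)}$ is the function
\[
x\longmapsto g(m,s-x/p)^p .
\]
Since $Q(s-x/p)=Q(s)+(Q_0(x)-(s,x))/p$, this function vanishes unless $Q_0(x)\equiv(s,x)\bmod p$. On the line $\F_pc$ it is therefore nonzero at $0$ and zero elsewhere. So its degree as a polynomial is at least $p-1$.

Lemma~\ref{lem:descent} now gives a nonzero form of index $N_0$ and weight at most $p(\kappa+1)-(p-1)=p\kappa+1$. Its theta coefficients involve only exponents greater than $p\kappa/12$. It is exceptional.
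\end{proof}

\begin{lemma}\label{lem:base}
Suppose that $N$ is not of the form $N_0(p)$ with $N_0$ even, and has no even overlattice of index $p$. Then no exceptional form has index $N$.
\end{lemma}

\begin{proof}
Let $\calA$ be the $p$-part of $N'/N$, and let $\rho$ be its dual Weil representation. If $p$ is odd, $\calA$ is trivial or $\Z/p\Z$. If $p=2$ and $\calA\neq0$, it is the discriminant form of $ux^2+u'y^2$ over $\Z_2$, with $u$ odd and $u'\equiv u$ or $2\bmod4$. In that case $\calA=\calA_1\oplus\calA_2$ with $|\calA_1|\le2$ and $|\calA_2|=4$. We label $\calA_2$ by $0,1,2,3$, so that $Q(0)=0$, $Q(2)=\frac12$ and $Q(1)=Q(3)$. The level sets of $Q$ on $\calA$ are the sets $\{\pm\beta\}$ for odd $p$. For $p=2$ they are $\{(\epsilon,0)\}$, $\{(\epsilon,2)\}$ and $\{(\epsilon,1),(\epsilon,3)\}$.

The formulas for the generators $S$ and $T$ show that the Weil representations permute each of the following families of linear forms up to roots of unity:
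\begin{align*}
&\textstyle\sum_\beta\zeta_p^{a\beta^2+b\beta}x_\beta,\quad\sqrt p\,x_\beta&&\text{on }\C[\Z/p\Z],\ p\text{ odd};\\
&x_0+i^ax_1,\quad\sqrt2\,x_0,\quad\sqrt2\,x_1&&\text{on }\C[\calA_1],\text{ if }\calA_1\ne0;\\
&x_0\pm x_2,\quad x_1\pm x_3&&\text{on }\C[\calA_2].
\end{align*}

Suppose that $\phi$ is a lift to $R$ of an exceptional form. Let $X$ be the set of vectors $x=(g_{\beta+\mu})_{\beta\in\calA}$, where $(g_\mu)$ runs over the theta coefficients of the forms $\phi|\gamma$ with $\gamma\in\SL_2(\Z)$, and $\mu$ over the prime-to-$p$ part of $N'/N$. The entries of $x$ are weakly holomorphic of weight $\kappa$ and level $n'p^3$ with $p\nmid n'$. Each $x|\gamma$ is a $p$-integral combination of vectors $\rho(\gamma)x'$ with $x'\in X$.

Extend the valuation of $R$ to $\overline\Q$. We claim that there is a linear form $\lambda$ with integral coefficients such that
\begin{enumerate}[label=(\alph*)]
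\item $\lambda(\rho(\gamma)x)$ is integral for all $\gamma\in\SL_2(\Z)$ and $x\in X$;
\item $\lambda(x)$ has nonzero reduction for some $x\in X$.
\end{enumerate}
The form $\sum x_\beta$ satisfies (a). Suppose that it fails (b), so that $\calA\neq0$. Components belonging to different level sets involve different exponents. Hence, for all $x\in X$, the sum of the $x_\beta$ over each level set is divisible by $p$.

For odd $p$, all forms of the first family are then divisible by $\zeta_p-1$ on $X$. So $\lambda=\sum\frac{\zeta_p^\beta-1}{\zeta_p-1}x_\beta$ satisfies (a). It reduces to $\sum\beta x_\beta$, and $x_{-\beta}\equiv-x_\beta$ gives (b). For $p=2$, the series $x_{\epsilon0}\pm x_{\epsilon2}$ and $x_{\epsilon1}\pm x_{\epsilon3}$ are divisible by $2$. So $\lambda=\sum_\epsilon x_{\epsilon1}$ satisfies (a) and (b). This proves the claim.

Let $g=\lambda(x)$ be as in (b). All $g|\gamma$ are integral. For $\gamma\in\Gamma_0(p^3)$ the matrix $\rho(\gamma)$ is integral, so the reduction of $g|\gamma$ has order greater than $\kappa/12$. This reduction is nonzero, since $\gamma\infty$ and $\infty$ lie on the same component of the special fibre \cite[VII.3.12]{DR}. Thus
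\[
J=\prod_{\gamma\in\Gamma(n'p^3)\backslash\Gamma_0(p^3)}(g|\gamma)^{12}\Delta^{-\kappa}
\]
is a modular function for $\Gamma_0(p^3)$ whose reduction $\bar J$ is nonzero and of positive order.

The component of $X_0(p^3)_{\F_p}$ through $\infty$ is the $j$-line \cite[Theorem 13.4.7]{KM}, so $\bar J\in\overline\F_p(j)$. All translates of $J$ are integral, so $\bar J$ is integral over $\overline\F_p[j]$. Hence $\bar J$ is a nonzero polynomial in $j$, and it cannot have positive order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturm}]
Suppose that exceptional forms exist, and choose an index $N$ with $|N'/N|$ minimal. By Lemma~\ref{lem:step}, no lattice with this discriminant that carries an exceptional form is of the form $N_0(p)$. By Lemma~\ref{lem:base}, $N$ has an even overlattice $N_1$ of index $p$. Pull the form back to $pN_1\cong N_1(p^2)$. Lemma~\ref{lem:step} gives an exceptional form of index $N_1(p)$ or $N_1$. The first lattice has the same discriminant as $N$, and the second has a smaller one. Both cases are impossible.

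Now suppose that $f$ violates the theorem. Let $\calA$ be the $p$-part of $P'/P$. Let $N=P(u)$, where $u>0$ is congruent to $-1$ modulo a high power of $p$. The $p$-part of $N'/N$ is then $\calA$ with the negated form. For $\mu$ and $\mu'$ in the prime-to-$p$ parts of $P'/P$ and $N'/N$, the series $\sum_{\beta\in\calA}f_{\beta+\mu}\theta_{\beta+\mu'}$ are Jacobi forms of weight $2$ and of some level $n$ prime to $p$. The group $\SL_2(\Z)$ acts on them by matrices over $R$. One of them is nonzero modulo $p$, and its reduction is exceptional. This is a contradiction.
\end{proof}

\subsection{Prime discriminants}\label{sec:primesturm}
Let $D=-l$ with $l>3$ prime, so that $P'/P=(\Z/l\Z,\beta^2/l)$. For $f\in M^!_{1,P}$ put $\hat f(\tau)=\sum_\beta f_\beta(l\tau)$. Its coefficients are those of $f_0$ and of the sums $f_\beta+f_{-\beta}$ with $\beta\neq0$. Both $\hat f$ and $f_0$ have weight one and character $\left(\frac\cdot l\right)$ for $\Gamma_0(l)$, and
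\begin{equation}\label{eq:S}
f_0|S=-il^{-1/2}\hat f(\tau/l),\qquad\hat f|S=-il^{-1/2}f_0(\tau/l).
\end{equation}

\begin{theorem}\label{thm:sturmprime}
Suppose that $\hat f$ has integral coefficients, and that those of index at most $(l+1)/24$ are divisible by a prime $p$. Then all of them are.
\end{theorem}

The main step is the next proposition. Its analogue in characteristic zero follows from the theorem of Serre and Stark \cite{SS}.

\begin{proposition}\label{prop:twist}
For $f$ as in Theorem~\ref{thm:sturmprime}, write $f_0/\eta=\sum b(n)q^{n/24}$. Then $p\mid b(n)$ whenever $l\nmid n$.
\end{proposition}

\begin{proof}
For $n<0$ this follows from the hypothesis, and $b(n)=0$ unless $n\equiv-1\bmod24$. So we fix a squarefree positive $t\equiv-1\bmod24$ prime to $l$, and show that $p\mid b(tn^2)$ for all $n\ge1$.

\emph{The genus character.} Let $u\ge5$ be a prime. Consider $\F_u^3$ with a nondegenerate form $(\epsilon x^2+\epsilon'ac)/u$. Identify $(x,a,c)$ with the binary form $[a,2x,-\epsilon'c/\epsilon]$. Put $\chi_u(x,a,c)=\left(\frac\gamma u\right)$ if this form is $\gamma$ times the square of a nonzero linear form, and $\chi_u=0$ otherwise. Then $\chi_u$ is even in $x$. Moreover $\chi_u(x,a,0)$ is $\left(\frac au\right)$ for $x=0$, and $0$ otherwise.

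Up to a constant, the Fourier transform of $\chi_u$ at a binary form $\varphi$ is
\[
\sum_{\gamma\in\F_u}\Bigl(\frac\gamma u\Bigr)\sum_{y\in\F_u^2}e\bigl(\gamma\varphi(y)/u\bigr).
\]
Evaluating the Gauss sums gives a constant multiple of $\chi_u(\varphi)$. So $\chi_u$ spans a line stable under the Weil representation. Since $\SL_2(\F_u)$ is perfect, $\chi_u$ is invariant.

\emph{A twisted product.} Let $K$ be the lattice of matrices $\left(\begin{smallmatrix}x&-a/6\\lc&-x\end{smallmatrix}\right)$ with $x,a,c\in\Z$, equipped with the form $-6t\det=6tx^2-tl\,ac$. It has signature $(2,1)$. Its discriminant form is $\Z/12t\Z\times(\Z/tl\Z)^2$ with the form $x^2/24t-ac/tl$. The part of it at $2$ and $3$ is $(\Z/12\Z,-x^2/24)$, for which $\left(\frac{12}x\right)/\eta$ is a form of weight $-1/2$. Form $\chi_l$ with respect to the sum of $(\Z/l\Z,-\beta^2/l)$ and the $l$-part of $K'/K$. By the invariance just proved,
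\[
F_{(x,a,c)}=\frac1\eta\Bigl(\frac{12}x\Bigr)\prod_{u\mid t}\chi_u(x,a,c)\sum_{\beta}\chi_l(\beta,a,c)f_\beta
\]
defines a form $F\in M^!_{1/2,K}$. It involves only $f_0$ and the $f_\beta+f_{-\beta}$. So it is integral, and its principal part is divisible by $p$. Also $F_0=0$.

For $u\mid t$, the group $\SL_2(\Z_u)$ acts on $K\otimes\Z_u$ by conjugation and preserves $\chi_u$. Hence $K$ and $F$ are preserved by $\Gamma(N)$, for some power $N$ of $6l$. By \cite[Theorem 13.3]{Bo1} and the correction to \cite{Bo2},
\begin{equation}\label{eq:twisted}
\Pi=q^\rho\prod_{n\ge1}\ \prod_{a\bmod tl}\bigl(1-e(a/tl)q^n\bigr)^{\left(\frac{12}n\right)\left(\frac a{tl}\right)b(tn^2)}
\end{equation}
is a meromorphic modular function for $\Gamma(N)$ with a character of finite order $s$. Its order at every point of $\uhp$ is divisible by $p$.

\emph{A torsion point.} The function $\Pi^s$ on $X(N)$ is defined over $\mathsf K=\Q(\zeta_N,\sqrt{tl})$. The nontrivial automorphism of $\mathsf K/\Q(\zeta_N)$ inverts the product in \eqref{eq:twisted}. So $q^{2s\rho}$ is modular, and $\rho=0$. The cusps are rational over $\Q(\zeta_N)$, so $\Pi^s$ has no zero or pole at any cusp. Thus $\dv\Pi^s=sp\,\mathcal D$ for a $\mathsf K$-rational divisor $\mathcal D$. Its class in the Jacobian is torsion.

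Let $\mathfrak u$ be a prime of $\mathsf K$ above a prime $u\mid t$. The curve $X(N)$ has good reduction at $\mathfrak u$, and the ramification index is $2<u-1$. Modulo primes above $u$, the number $e(a/tl)$ depends only on $a\bmod tl/u$. So $\Pi\equiv1\bmod\mathfrak u$, and $\mathcal D$ reduces to zero. Reduction is injective on torsion points when the ramification index is less than $u-1$ \cite[Appendix]{Ka}. Hence $\mathcal D$ is principal, and $\Pi=\Xi^p$ for some $\Xi\in\mathsf K(X(N))$ with $\Xi(\infty)=1$.

Let $R'$ be the localization of $\calO_{\mathsf K}$ at a prime above $p$. As a quotient of modular forms, $\Xi$ lies in the fraction field of the normal ring $R'[[q^{1/N}]]$. It is integral over that ring, so it lies in it.

Suppose that $n$ is minimal with $p\nmid b(tn^2)$. Then $n$ is prime to $6$. The factors of \eqref{eq:twisted} with smaller $n$ are $p$-th powers of integral series. Removing their roots from $\Xi$ leaves the integral series $1\pm p^{-1}b(tn^2)\sqrt{tl}\,q^n+\cdots$. Since $tl$ is squarefree, $p$ divides $b(tn^2)$. This is a contradiction.
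\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturmprime}]
A weakly holomorphic form of level one and weight $k$ that is nonzero modulo $p$ has order at most $k/12$ modulo $p$. Suppose that $\hat f\not\equiv0$.

Let $p\ne l$. Then $f_0\not\equiv0$, by \eqref{eq:S} and the $q$-expansion principle. By Proposition~\ref{prop:twist} and the hypothesis, $f_0$ has order at least $(l+1)/24$ modulo $p$. So $f_0(\tau)^2\prod_{a\bmod l}\hat f(\frac{\tau+a}l)^2$ has level one, weight $2(l+1)$ and order greater than $(l+1)/6$. This is impossible.

For $p=l$ we use Serre's trace argument \cite{Se}. The form $\mathcal E=\eta(\tau)^l/\eta(l\tau)$ has weight $(l-1)/2$ and character $\left(\frac\cdot l\right)$, and $\mathcal E\equiv1\bmod l$. By \eqref{eq:S}, $(\hat f\mathcal E)|S=\pm f_0(\tau/l)\eta(\tau)^l/\eta(\tau/l)$ is integral. Hence $\sum_{a\bmod l}(\hat f\mathcal E)|ST^a$ is divisible by $l$. The trace of $\hat f\mathcal E$ is thus a form of level one and weight $(l+1)/2$ congruent to $\hat f$. Its order modulo $l$ exceeds $(l+1)/24$, which is again impossible.
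\end{proof}

\section{The holomorphic part of $\pre_P$}

\subsection{A criterion for admissibility}
Let $m_0\ge0$ be such that the forms in $M^!_{1,P}$ are determined by their coefficients of index at most $m_0$. Let $I$ be the set of indices $(m,\beta)$ with $m\ge-m_0$, taken up to the sign of $\beta$. For rational $f$ with $c_f(0,0)=0$, define the finitely supported vector $\pi(f)\in\Q^{(I)}$ by
\[
\pi(f)_{(m,\beta)}=\sum_{\beta'\in\{\beta,-\beta\}}c_f(-m,\beta').
\]
Let $\Lambda(m_0)$ be the group of those $f$ for which $\pi(f)\in\Z^{(I)}$.

\begin{proposition}\label{prop:crit}
The pair $(r,m_0)$ is admissible if and only if $r_0\mid r$ and $\Psi(2f)^r\in\overline\Hb$ for all $f\in\Lambda(m_0)$.
\end{proposition}

\begin{proof}
If $(r,m_0)$ is admissible, then $r_0\mid r$, and
\begin{equation}\label{eq:crit}
\Psi(2f)^r=\prod_{i\in I}\alpha(i)^{\pi(f)_i}\qquad(f\in\Lambda(m_0)).
\end{equation}
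Indeed, both sides have the same valuations and absolute values, by \eqref{eq:pairing} and Theorem~\ref{thm:cm}.

For the converse, we first show that $\pi(\Lambda(m_0))$ is a direct summand of $\Z^{(I)}$. A linear form on $\Q^{(I)}$ is a formal series without a term of index $(0,0)$. Suppose that it vanishes on the image of $\pi$. Choose the missing term so that the series is orthogonal to $\Theta_P(\tau,1)$. By Section~\ref{sec:dual}, it is then weakly holomorphic, with a pole of order at most $m_0$. These series form a space of finite dimension $d$ with an integral basis. The basis defines a map $\Z^{(I)}\to\Z^d$ with kernel $\pi(\Lambda(m_0))$. The quotient by this kernel is free, as required.

Choose generators $\alpha_0(i)$ of the divisors $rZ(i)$. By hypothesis and Theorem~\ref{thm:cm}(ii),
\[
\pi(f)\longmapsto\Psi(2f)^r\prod_i\alpha_0(i)^{-\pi(f)_i}
\]
is a homomorphism from $\pi(\Lambda(m_0))$ to $\calO_\Hb^\times$ modulo torsion. Extend it to $\Z^{(I)}$, and multiply each $\alpha_0(i)$ by the image of the $i$-th basis vector. We obtain generators $\alpha(i)$ that satisfy \eqref{eq:crit}. They are integers because the $Z(i)$ are effective. Put $\alpha(m,\beta)=1$ for $m<-m_0$.

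Define $c^+(h,m,\beta)$ by Definition~\ref{def:adm}(ii). Choose $c^+(h,0,0)$ so that \eqref{eq:pairing} holds for $f=\Theta_P(\tau,1)$. By \eqref{eq:crit} and Theorem~\ref{thm:cm}(i), the resulting series satisfies \eqref{eq:pairing} for all $f\in M^!_{1,P}$. By Section~\ref{sec:dual}, it differs from the holomorphic part of any preimage of $\Theta_P(\tau,h)$ by a weakly holomorphic form. So it is the holomorphic part of a preimage.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:sturm}, the criterion applies to $m_0=1/12$. If $f\in\Lambda(1/12)$, then the coefficients of $2f$ of index at most $1/12$ are integers. Rational forms have bounded denominators, so Theorem~\ref{thm:sturm} shows that $2f$ is integral. Theorem~\ref{thm:cm}(iii) gives $\Psi(2f)^{w_\Hb}\in\overline\Hb$. Hence $(r,1/12)$ is admissible for every multiple $r$ of $\lcm(r_0,w_\Hb)$, and $24e_\Hb$ is such a multiple.

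For sharpness, take $Q=[6,0,6]$. Then $f=\eta^2\sum_{x,y\bmod12}\left(\frac{12}{xy}\right)\phi_{(x,y)}$ is a cusp form for $P$ of order $1/12$, and $\langle f,\overline{\Theta_P(\tau,1)}\rangle=4|\eta|^4$. So $\Phi_P(1,f)>0$. By \eqref{eq:pairing}, every preimage of $\Theta_P(\tau,1)$ has a nonzero coefficient of index at most $-1/12$.\qed

\subsection{Proof of Theorem~\ref{thm:fund}}
For $D=-3$ all units of $\Hb$ are torsion, so the second condition of Proposition~\ref{prop:crit} follows from the first. Let $D\ne-3$. Then the $Z(m,\beta)$ are integral. Moreover $w_\Hb=6$ if $3\mid D$, and $w_\Hb=2$ otherwise. Let $f\in\Lambda(1/12)$. Then $y=\Psi(2f)$ lies in $\kab$ and has an integral divisor on $\Hb$.

\emph{The prime $2$.} Write $y^{w_\Hb/2}=\sqrt b$ with $b\in\Hb^\times$. The divisor of $b$ is even, and $2$ is unramified in $\Hb$. So the conductor of $\Hb(\sqrt b)/\Hb$ divides $4$. As $\Hb/\kb$ is unramified, the abelian extension $\Hb(\sqrt b)/\kb$ lies in the ray class field modulo $4$. That field has degree $2$ or $6$ over $\Hb$, and its only quadratic subextension is $\Hb(i)$. Hence $\pm b$ is a square, and $y^{w_\Hb/2}\in\overline\Hb$.

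This proves the theorem if $3\nmid D$, and the converse statement if $\delta=3$. From now on let $3\mid D$, and choose the basis of $P$ so that $3\nmid A$.

\emph{The case $A\equiv2\bmod3$.} We must show that $y\in\overline\Hb$. Let $t$ be an idele generating $\fa$, and put $\varsigma=\sigma(t)^{-1}\circ\iota\in\Gal(\Hb/\Q)$. This involution fixes $\zeta_3$ and interchanges $j(E_1)$ and $j(E_2)$.

We claim that $\varsigma$ fixes $y$. Applying $\varsigma$ and then passing to the dual isogeny is a $\kb$-linear isometry of $\Hom(E_1,E_2)$, hence $\pm1$. Duality preserves degrees and lengths, so $\varsigma$ fixes each $Z(m,\beta)$. Also $\iota\circ\sigma(h)\circ\varsigma=\sigma(t\bar h)$ on $\Hb$. Each class in $P'/P$ is represented by $tn/\sqrt D$ with $n\in\Z$, so the substitution $x\mapsto-\bar x$ gives $\Theta_P(\tau,t\bar h)=\Theta_P(\tau,h)$. The claim now follows from Theorem~\ref{thm:cm}.

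Let $b\in\Hb^\times$ represent $y^3$. Then $b'=b\,b^\varsigma$ represents $y^6$. The field $K=\Hb(\sqrt[3]{b'})$ is abelian over $\kb$ and unramified over $\kb$ outside $3$. It is also abelian over the fixed field of $\varsigma$, which contains $b'$ and $\zeta_3$. So $K/\Hb$ corresponds to a character of $(\calO\otimes\Z_3)^\times$ of order dividing $3$ that is invariant under conjugation. Such a character factors through the norm. Hence $K\subset\Hb(\zeta_9)$ and $y^2\in\overline\Hb$. Together with $y^3\in\overline\Hb$, this gives $y\in\overline\Hb$.

\emph{The case $A\equiv1\bmod3$.} We must show that $3\mid r$ for every admissible pair, and we may assume that $m_0\ge1/12$. Let $n$ be the minimum of $Q$ on $P\setminus0$, attained $s\in\{2,4\}$ times. Let $F=q^{-n}-s+O(q)\in\Z[j]$, a form for $L$. It lifts $f=F\,\Theta_P(\tau,1)\in\Lambda(m_0)$. Its Borcherds product is $(\eta(z_1)\eta(z_2))^{-s}$ times the modular polynomial for isogenies of degree $n$. Evaluate \eqref{eq:alg} on the models over $\Hb$, with discriminants $\Delta_1$ and $\Delta_2$. Modulo cubes in $\overline\Hb$, we find
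\[
\Psi(f)^{24}\equiv(\Delta_1\Delta_2)^{-s}\equiv\bigl(j(\calO)j(\fa)\bigr)^s .
\]

The field $\Hb(j(\calO)^{1/3})$ is the ring class field of conductor $3$, and it has degree $3$ over $\Hb$ \cite[Theorem 12.13]{Co}. It does not contain $\zeta_9$, so $j(\calO)$ is not a cube in $\overline\Hb$. It is abelian over $\kb$ and $\sigma(\fa)$ fixes $\zeta_3$, so Kummer theory gives $j(\fa)\equiv j(\calO)$ modulo cubes. Thus $\Psi(f)^{24}$ is not a cube. If $\Psi(f)^{2r}\in\overline\Hb$, then $\Psi(f)^{24r}$ is a cube, and so $3\mid r$.\qed

\section{The scalar valued case}

Let $D=-l$ with $l>3$ prime, and let $P=\calO$. We recall the explicit formula for the cycles from \cite[Proposition 1.4 and Lemma 5.6]{Eh}. Let $n>0$ with $\left(\frac nl\right)\ne1$. The cycles $Z(n/l,\beta)$ vanish unless exactly one prime $p$ has Hilbert symbol $(-n/l,D)_p=-1$. In that case they are supported above $p$. If $\fP_0\mid p$ is the prime fixed by complex conjugation and $\fP=\fP_0^{\sigma(\fb)}$, then
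\begin{equation}\label{eq:explicit}
\sum_\beta Z(n/l,\beta)_\fP=2\sum_{i\ge1}\rho(n/p^i,[\fb]^2).
\end{equation}
Here $\rho(n,\calC)$ is the number of integral ideals of norm $n$ in the class $\calC$.

\subsection{Proof of Theorem~\ref{thm:prime}}
Put $m_0=(l+1)/24l$. The vector $\pi(f)$ lists the coefficients of $\hat f$ of nonzero index at most $(l+1)/24$. By Theorem~\ref{thm:sturmprime}, Proposition~\ref{prop:crit} applies to $m_0$, and $\Lambda(m_0)=\Lambda(1/12)$. So $(r_0,m_0)$ is admissible by Theorem~\ref{thm:fund}.

We show that $r_0=e_\Hb$. We know that $r_0\mid e_\Hb$. If $p$ is inert in $\kb$, then \eqref{eq:explicit} gives $Z(p/l,\beta)=\fP_0$. So $r_0$ annihilates the class of every prime of $\Hb$ above an inert prime. It suffices to see that these classes generate the class group.

Let $\Hb_1$ be the Hilbert class field of $\Hb$. Put $\Gamma=\Gal(\Hb_1/\Q)$ and $\Gamma_0=\Gal(\Hb_1/\kb)$. By Chebotarev's theorem, the subgroup $U\subset\Gal(\Hb_1/\Hb)$ generated by our classes is the normal subgroup generated by the $g^2$ with $g\notin\Gamma_0$. In $\Gamma/U$, every element outside $\Gamma_0/U$ is an involution. Such an element acts on $\Gamma_0/U$ by inversion, so $\Gamma_0/U$ is abelian. Since $\Hb$ is the maximal unramified abelian extension of $\kb$, we get $U=\Gal(\Hb_1/\Hb)$.

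Finally let $l\equiv23\bmod24$. By a classical identity, $2\eta(\tau)\eta(l\tau)$ is the difference of the theta series of $[6,1,\frac{l+1}{24}]$ and $[6,5,\frac{l+25}{24}]$. So some difference $f=\Theta_P(\tau,h)-\Theta_P(\tau,h')$ is a nonzero cusp form of order $m_0$. Then $\Phi_P(h,f)-\Phi_P(h',f)>0$. By \eqref{eq:pairing}, one of the two preimages has a nonzero coefficient of index at most $-m_0$.\qed

\subsection{The conjecture of Duke and Li}

\begin{corollary}\label{cor:DL}
Let $r=e_\Hb$. There are nonzero integers $u(n)\in\calO_\Hb$, for $n\ne0$, with the following properties.
\begin{enumerate}
\item For each ideal class $h$, the theta series of the class $h^2$ is the shadow of a harmonic weak Maa\ss{} form of weight one, level $l$ and character $\left(\frac\cdot l\right)$ whose holomorphic part has $n$-th coefficient $-\frac2r\log|u(n)^{\sigma(h)}|$ for all $n\neq0$.
\item We have $u(n)=1$ if $\left(\frac nl\right)=1$ or $n<-(l+1)/24$. Moreover, $u(n)$ is a unit unless $n>0$ and exactly one prime $p$ has $(-n/l,D)_p=-1$.
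\item In the remaining case $u(n)$ is a unit away from $p$, and for $\fP=\fP_0^{\sigma(\fb)}$,
\[
\ord_\fP u(n)=2r\sum_{i\ge1}\rho(n/p^i,[\fb]^2).
\]
\end{enumerate}
In particular, the conjecture of Duke and Li, as stated in \cite[Conjecture 5.4]{Eh}, holds with $24h_\kb h_\Hb$ replaced by $e_\Hb$. No smaller $r$ is possible.
\end{corollary}

\begin{proof}
Take the forms $\sum_\beta\pre_{P,\beta}(l\tau,h)$ from Theorem~\ref{thm:prime}, put $u(n)=\prod_\beta\alpha(n/l,\beta)$, and use \eqref{eq:explicit}. This gives (i)--(iii). The last assertion refers to numbers $u(n)$ that arise in this way from vector valued forms, and it is part of Theorem~\ref{thm:prime}. For arbitrary $u(n)$ satisfying (iii), the case $n=p$ shows that $e_\Hb\mid 2r$, so at most a factor $2$ could be saved.
\end{proof}

\begin{remark}
The constant terms can be described by units as well, within the conjectured bound. Apply \eqref{eq:pairing} to $f=\Theta_P(\tau,1)$. This form is lifted by $F=1$, whose Borcherds product is $\eta(z_1)\eta(z_2)$. Let $z_h\in\uhp$ correspond to $h^{-1}\calO$, and put $\delta_h=\log((\Im z_h)^6|\Delta(z_h)|)$. Up to a constant independent of $h$, we find
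\[
c^+(h,0,0)=-\tfrac13\delta_h-\tfrac2r\log|u^{\sigma(h)}|
\]
for a unit $u$. Let $\varepsilon=\prod_\fb\Delta(\calO)/\Delta(\fb)$, where $\fb$ runs over a set of representatives of the ideal classes that is closed under inversion. Then $\varepsilon$ is a unit of $\Hb$, and $\log|\varepsilon^{\sigma(h)}|-h_\kb\delta_h$ is independent of $h$. So for $r=\lcm(e_\Hb,6h_\kb)$, which divides $24h_\kb h_\Hb$, part (i) extends to $n=0$ with $u(0)=u\,\varepsilon^{r/6h_\kb}$, up to a constant independent of $h$. This constant disappears when the forms are summed against a nontrivial character of the class group.
\end{remark}

\section{An example}

We check the normalizations of Theorem~\ref{thm:cm} for $D=-7$. The form $F=j-746=q^{-1}-2+O(q)$ lifts $f=F\,\Theta_P$, and $c_f(0,0)=0$. Here $\Psi(z,F)$ is $(j(z_1)-j(z_2))(\eta(z_1)\eta(z_2))^{-2}$ up to sign, and $z_0$ lies on its divisor. From \eqref{eq:star} and $j(\calO)=-3375$ we get
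\[
\Psi(f)=j(\calO)^{2/3}(j(\calO)-1728)^{1/2}=3^5\cdot5^2\cdot\sqrt{-7}.
\]
On the other hand, the principal part of $f$ is
\[
q^{-1}\phi_0+q^{-6/7}(\phi_1+\phi_{-1})+2q^{-5/7}(\phi_3+\phi_{-3})+3q^{-3/7}(\phi_2+\phi_{-2}).
\]
By \eqref{eq:explicit}, the divisor in Theorem~\ref{thm:cm}(ii) is
\[
\tfrac12Z(1,0)+Z(\tfrac67,1)+2Z(\tfrac57,3)+3Z(\tfrac37,2)=(\sqrt{-7})+2\,(3)+2\,(5)+3\,(3).
\]
This is the divisor of the number above.

\end{document}
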